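\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Uans}{U_{\rm ans}}
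\newcommand{\Uext}{U_{\rm ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of the Envelope Approximation for Interface
Wave-Packets in Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dohnal, Schnaubelt and Tietz showed that transverse magnetic wave-packets of
amplitude $\eps$ at the interface of two Kerr dielectrics follow the nonlinear
Schr\"odinger equation for times of order $\eps^{-2}$. Their proof takes a local
solution from the well-posedness theory of Schnaubelt and Spitz and continues it by
a long bootstrapping argument. We give a short, self-contained proof which needs
neither of these. The solution is obtained on the whole time interval, together
with the error bound, as the fixed point of one contraction. The underlying linear
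result is proved by induction on the number of derivatives. The argument also
improves the error bound from $\eps^{3/2-\delta}$ to $\eps^{3/2}$.
\end{abstract}

\noindent{\bf 2020 MSC:} 35Q61, 35Q55, 35L50.

\noindent{\bf Key words:} Maxwell's equations, Kerr medium, interface, nonlinear
Schr\"odinger equation, error estimate.

\section{Introduction}

The interface between two dielectrics can guide light. If the materials are of Kerr
type, a weak and broad pulse on such a guide is usually described by a nonlinear
Schr\"odinger equation (NLS) for its envelope. Since a formally correct amplitude
equation may give wrong predictions \cite{SSZ}, this description has to be backed by
an error estimate.

For semilinear cubic problems Kirrmann, Schneider and Mielke \cite{KSM} found a very
short one. The linearization at a wave of amplitude $\eps$ is an
$\mathcal O(\eps^2)$ perturbation of a conservative system, so Gronwall's lemma
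controls it for times of order $\eps^{-2}$. Quasilinear Maxwell models which reduce
to a scalar equation were treated in \cite{LS,SU}. The vector valued interface
problem was solved by Dohnal, Schnaubelt and Tietz \cite{DST}, and we know of no
other proof of their theorem. They adapt the three-dimensional local theory of
\cite{SS}, including a blow-up criterion, and then bound the derivatives of the error
term by term in a bootstrapping argument. We show that the scheme of \cite{KSM} can
be carried out directly, once one has a linear estimate whose constant depends only
on the product of the size of the perturbation and the length of the time interval.

Our setting is that of \cite{DST}. The interface $\Gamma=\{x_1=0\}$ separates the
half-planes $\R^2_\pm=\{\pm x_1>0\}$, and $\jump{\cdot}$ is the jump across $\Gamma$.
We write $\pa_i=\pa_{x_i}$, $u_E=(u_1,u_2,0)^\top$ and $\dv u=\pa_1u_1+\pa_2u_2$.
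Given real material functions $\epsilon_1(x_1)$, $\epsilon_3(x_1)$ and a constant
$\mu_0>0$, put
\[
\Lambda=\operatorname{diag}(\epsilon_1,\epsilon_1,\mu_0),\qquad
N(u)=\epsilon_3\,(u_E\cdot u_E)\,u_E,\qquad
\cC u=(-\pa_2u_3,\ \pa_1u_3,\ \pa_1u_2-\pa_2u_1)^\top .
\]
The Jacobian $N'(u)$ is symmetric, and its entries are quadratic forms in $u$. Let
$U_1,U_2$ be the in-plane electric field and $U_3$ the transverse magnetic field.
The displacement field is $\cD(U)=\epsilon_1U_E+N(U)$, and on a time interval
$J=[0,\tau]$ Maxwell's equations read
\begin{gather}
(\Lambda+N'(U))\,\pa_tU+\cC U=0\quad\text{on }\R^2_\pm\times J,\qquad U(0)=U^{(0)},
\label{E:max}\\
\jump{U_2}=\jump{U_3}=0.\label{E:ifc}
\end{gather}
The equation determines the first two time derivatives of $U$ at $t=0$, namely
\begin{equation}\label{E:jets}
U^{(1)}=-S_0^{-1}\cC U^{(0)},\qquad
U^{(2)}=-S_0^{-1}\big(N''(U^{(0)})[U^{(1)},U^{(1)}]+\cC U^{(1)}\big),\qquad
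S_0=\Lambda+N'(U^{(0)}).
\end{equation}
The \emph{nonlinear compatibility conditions of order $3$} say that $U^{(0)}$,
$U^{(1)}$ and $U^{(2)}$ satisfy \eqref{E:ifc}.

We denote by $\cH^k$ and $\cW^{k,\infty}$ the functions which are of class $H^k$,
respectively $W^{k,\infty}$, on each side of the interface. Derivatives are taken on
each side unless stated otherwise, and we use the same symbols for scalar, vector and
matrix valued functions. Solutions are sought in
\[
\cG^k=\bigcap_{j=0}^kC^j(J,\cH^{k-j}(\R^2)),\qquad
\|u\|_{\cG^k}=\sup_{t\in J}|u(t)|_k,\qquad
|u(t)|_k=\sum_{|\alpha|\le k}\|\pa^\alpha u(t)\|_{L^2(\R^2)},
\]
where $\pa^\alpha$ runs over derivatives in $x_1$, $x_2$ \emph{and} $t$. This norm is
equivalent to the one in \cite{DST}, uniformly in $\tau$.

A wave $w(x_1)\e^{\ie(kx_2-\omega t)}$ solves the linear part of
\eqref{E:max}, \eqref{E:ifc} if
\begin{equation}\label{E:ev}
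(L(k)+\omega\Lambda)w=0,\qquad L(k)w=(kw_3,\ \ie w_3',\ kw_1+\ie w_2')^\top,\qquad
w\in D:=L^2(\R)\times H^1(\R)\times H^1(\R).
\end{equation}
We call $\omega$ an eigenvalue at $k$ if there is such a $w\ne0$. Fix
$k_0,\nu_0\in\R$ and assume the following.
\begin{itemize}
\item[(H1)] $\epsilon_1,\epsilon_3\in\cW^{3,\infty}(\R)$, $\inf\epsilon_1>0$, and
$\epsilon_1$ has limits $\epsilon_1^{\pm\infty}$ at $\pm\infty$.
\item[(H2)] $\nu_0\neq0$ is a simple eigenvalue at $k_0$, and
$k_0^2>\nu_0^2\mu_0\epsilon_1^{\pm\infty}$.
\item[(H3)] $3\nu_0$ is not an eigenvalue at $3k_0$.
\end{itemize}
Let $m$ be an eigenfunction for $\nu_0$ with
$\int_\R\Lambda m\cdot\overline m\dd x_1=1$. As shown in Section~\ref{S:ev}, $\nu_0$
lies on a unique analytic eigenvalue curve $\omega(k)$. We set
$\nu_1=\omega'(k_0)$ and $\nu_2=\omega''(k_0)$. The wave-packet is
\[
\Uans=\eps A(X,T)\,m(x_1)\,\e^{\ie\theta}+\cc,\qquad
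\theta=k_0x_2-\nu_0t,\quad X=\eps(x_2-\nu_1t),\quad T=\eps^2t,
\]
where $\cc$ is the complex conjugate and the envelope solves
\begin{equation}\label{E:NLS}
\ie\pa_TA=-\tfrac12\nu_2\pa_X^2A+\kappa|A|^2A,\qquad
\kappa=-\nu_0\int_\R\epsilon_3\big(2|m_E|^4+|m_E\cdot m_E|^2\big)\dd x_1 .
\end{equation}
The dot product is bilinear. If $m_1$ is real and $m_2$ is imaginary, as in
\cite{DST}, the bracket equals $3m_1^4-2m_1^2m_2^2+3m_2^4$.

\begin{theorem}[Approximation Theorem]\label{T:main}
Assume {\rm(H1)--(H3)}, and let
$A\in\bigcap_{j=0}^4C^{4-j}([0,T_0],H^{3+j}(\R))$ solve \eqref{E:NLS} for some
$T_0>0$. For each $c>0$ there are $\eps_0,C>0$ with the following property. Let
$0<\eps<\eps_0$, and let $U^{(0)}\in\cH^3(\R^2)$ satisfy the nonlinear compatibility
conditions of order $3$ and
\[
\|U^{(0)}-\Uans(0)\|_{\cH^3}\le c\,\eps^{3/2}.
\]
Then \eqref{E:max}, \eqref{E:ifc} has a solution $U\in\cG^3$ on
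$J=[0,T_0\eps^{-2}]$, and
\[
\|U-\Uans\|_{\cG^3}\le C\eps^{3/2}.
\]
The charge densities $\dv\cD(U)$ on $\R^2_\pm$ and $\jump{\cD_1(U)}$ on $\Gamma$ keep
their initial values.
\end{theorem}

\begin{remark}
This contains Theorem~1.1 of \cite{DST}. The assumptions (A1)--(A7) made there imply
(H1)--(H3), and the bound stated there is $C\eps^{3/2-\delta}$ for $\delta>0$. As in
\cite{DST}, the compatibility of $U^{(0)}$ is a hypothesis, and we do not construct
such data.
\end{remark}

Several ingredients of the proof are borrowed. The corrected ansatz in
Section~\ref{S:res} is that of \cite{DST}. Normal derivatives are recovered from the
equation and its divergence, as in \cite{Sp,SS,DST}. Constructing $\pa_tu$ from the
differentiated problem and then integrating is a classical device, compare
\cite{DH,Sp}. Our notion of $L^2$ solution is Friedrichs' \cite{Fr}. Bounding an
iteration in a high norm and contracting it in a low norm goes back to Kato
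\cite{Ka}, and is used for short times in \cite{SS}.

The simplification lies in Theorem~\ref{T:lin}. Its proof takes one derivative at a
time, so no higher-order energy identities have to be expanded and no coefficients
have to be smoothed. The only delicate derivative, $\pa_1u_1$, is handled by the
identity \eqref{E:key}, which gives its existence and its long-time bound at once.
We use no well-posedness result for hyperbolic systems. Apart from basic functional
analysis and Sobolev space theory, the only result quoted is the Kato--Rellich
theorem.

Sections~\ref{S:ev} and~\ref{S:res} construct the approximate solution.
Section~\ref{S:lin} treats the linearized system, and Section~\ref{S:proof} contains
the fixed point argument.

\section{The eigenvalue problem and the correctors}\label{S:ev}

The operator $L(k)=L(0)+kL_1$, where $L_1w=(w_3,0,w_1)^\top$, is self-adjoint in
$L^2(\R)$ with domain $D$. We put
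\[
\cL_n=L(nk_0)+n\nu_0\Lambda,\qquad \cP_j=\cH^j(\R)\cap\cW^{j,\infty}(\R).
\]
For $j\le3$ the space $\cP_j$ is an algebra and is invariant under multiplication by
$\epsilon_1$, $1/\epsilon_1$ and $\epsilon_3$.

\begin{lemma}\label{L:ode}
Let $n\in\{1,3\}$. The range of $\cL_n$ is $(\ker\cL_n)^\perp$. If $v\in D$ and
$\cL_nv\in\cP_3$, then $v\in\cP_3$.
\end{lemma}

\begin{proof}
With $(k,\omega)=(nk_0,n\nu_0)$ the equation $\cL_nv=g$ reads
\begin{equation}\label{E:ode}
\omega\epsilon_1v_1=g_1-kv_3,\qquad \ie v_3'=g_2-\omega\epsilon_1v_2,\qquad
\ie v_2'=g_3-kv_1-\omega\mu_0v_3 .
\end{equation}
Eliminate $v_1$ and $v_2$ by the first two equations. Then \eqref{E:ode} is solvable
in $D$ if and only if
\[
-(v_3'/\epsilon_1)'+qv_3=kg_1/\epsilon_1+\ie(g_2/\epsilon_1)'-\omega g_3,\qquad
q=k^2/\epsilon_1-\omega^2\mu_0,
\]
has a solution $v_3\in H^1(\R)$ in the sense of distributions on $\R$. By (H2), $q$
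has positive limits at $\pm\infty$. The left-hand side is thus a coercive operator
$H^1\to H^{-1}$ plus multiplication by a bounded function of compact support, which
is compact. Hence it has closed range. The right-hand side is a bounded linear map of
$g\in L^2$ into $H^{-1}$. So $\cL_n$ has closed range, and the first claim follows by
self-adjointness.

Let $g\in\cP_3$. We have $v_2,v_3\in H^1\subset\cP_0$. If $v_2,v_3\in\cP_j$ for some
$j\le3$, then \eqref{E:ode} gives first $v_1\in\cP_j$ and then
$v_2,v_3\in\cP_{j+1}$. The second claim follows by induction.
\end{proof}

The Kato--Rellich theorem \cite[Theorem XII.8]{RS} includes the following statement.
Let $H$ be self-adjoint, $V$ bounded and symmetric, and $\nu_0$ a simple eigenvalue
which is isolated in the spectrum of $H$. Then for small real $s$ the spectrum of
$H+sV$ near $\nu_0$ consists of one simple eigenvalue, and this eigenvalue and a
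corresponding eigenvector are analytic in $s$.

We apply it to $H=-\Lambda^{-1}L(k_0)$ and $V=-\Lambda^{-1}L_1$ with the scalar
product $\langle\Lambda\cdot,\cdot\rangle_{L^2}$. Here $\nu_0$ is isolated because
the self-adjoint operator $H-\nu_0=-\Lambda^{-1}\cL_1$ has closed range. We obtain
analytic solutions $\omega(k)$, $w(k)$ of \eqref{E:ev} with $w(k_0)=m$. Let $\dot m$
and $\ddot m$ be the first two derivatives of $w$ at $k_0$, and let
$B=L_1+\nu_1\Lambda$. Since $\cL_1$ is closed, we can differentiate \eqref{E:ev} in
$k$ and find $\dot m,\ddot m\in D$ and
\begin{equation}\label{E:taylor}
\cL_1m=0,\qquad \cL_1\dot m+Bm=0,\qquad \cL_1\ddot m+2B\dot m+\nu_2\Lambda m=0 .
\end{equation}
Lemma~\ref{L:ode} shows in turn that $m,\dot m,\ddot m\in\cP_3$.

Two more profiles compensate the nonlinearity. Expanding the cubic term gives
\begin{equation}\label{E:cubic}
N(\Uans)=\eps^3\big(|A|^2A\,g^{(1)}\e^{\ie\theta}+A^3g^{(3)}\e^{3\ie\theta}\big)+\cc
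\end{equation}
with $g^{(1)}=\epsilon_3\big(2|m_E|^2m_E+(m_E\cdot m_E)\overline m_E\big)$ and
$g^{(3)}=\epsilon_3(m_E\cdot m_E)m_E$ in $\cP_3$. The definition of $\kappa$ says that
$\kappa\Lambda m+\nu_0g^{(1)}$ is orthogonal to $m$, and $\ker\cL_3=\{0\}$ by (H3).
Hence Lemma~\ref{L:ode} provides $p,h\in D\cap\cP_3$ with
\begin{equation}\label{E:ph}
\cL_1p=-\kappa\Lambda m-\nu_0g^{(1)},\qquad \cL_3h=-3\nu_0g^{(3)} .
\end{equation}

\section{The extended ansatz and its residual}\label{S:res}

With $K=-\ie\pa_X$ we define
\begin{align*}
\Uext&=\e^{\ie\theta}\big(\eps A\,m+\eps^2KA\,\dot m+\tfrac12\eps^3K^2A\,\ddot m
+\eps^3|A|^2A\,p\big)+\eps^3\e^{3\ie\theta}A^3h+\cc,\\
\Res&=\pa_t\big(\Lambda\Uext+N(\Uext)\big)+\cC\Uext .
\end{align*}
All five profiles lie in $D$, so $\Uext$ satisfies \eqref{E:ifc}.

\begin{lemma}\label{L:res}
On $J=[0,T_0\eps^{-2}]$ we have $\Uext,\Res\in\cG^3$ and, for $0<\eps\le1$,
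\[
\|\Uext\|_{\cW^{3,\infty}}+\|\pa_t\Uext\|_{\cW^{3,\infty}}\le C\eps,\qquad
\|\Uext-\Uans\|_{\cG^3}\le C\eps^{3/2},\qquad \|\Res\|_{\cG^3}\le C\eps^{7/2},
\]
where the $\cW^{3,\infty}$ norms are taken on $\R^2\times J$.
\end{lemma}

\begin{proof}
The spaces $\cQ_j=\bigcap_{i=0}^jC^i([0,T_0],H^{j+1-i}(\R))$ are algebras, since
$H^1(\R)$ is one, and $\pa_X,\pa_T$ map $\cQ_4$ into $\cQ_3$. By assumption
$A,KA,K^2A\in\cQ_4$. By a \emph{term of order $l$} we mean a function
\[
\eps^l\e^{\ie n\theta}a(X,T)\,v(x_1),\qquad n\in\mathbb Z,\quad a\in\cQ_3,\quad
v\in\cP_3,
\]
with $a$ and $v$ independent of $\eps$. Its $\cW^{3,\infty}$ norm is at most
$C\eps^l$. It lies in $\cG^3$ with norm at most $C\eps^{l-1/2}$, by the substitution
$x_2\mapsto X$.

Both $\Uext$ and $N(\Uext)$ are finite sums of terms with $a\in\cQ_4$. So their time
derivatives are again sums of terms, and the orders do not drop. This gives the first
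bound. The second holds because $\Uext-\Uans$ has only terms of order at least $2$.

For the residual we use, for $v\in D$,
\[
(\Lambda\pa_t+\cC)\big(\e^{\ie n\theta}a\,v\big)
=-\ie\e^{\ie n\theta}\big(a\,\cL_nv+\eps Ka\,Bv+\ie\eps^2\pa_Ta\,\Lambda v\big).
\]
For the profiles in $\Uext$ the functions $\cL_nv$ belong to $\cP_3$ by
\eqref{E:taylor} and \eqref{E:ph}. Hence $\Res$ is a finite sum of terms. The
difference $N(\Uext)-N(\Uans)$ has only terms of order at least $4$. In view of
\eqref{E:cubic}, the terms of order less than $4$ in $\Res$ are the following ones and
their conjugates:
\begin{align*}
-\ie\eps\e^{\ie\theta}&\,A\,\cL_1m,\qquad
-\ie\eps^2\e^{\ie\theta}KA\,(\cL_1\dot m+Bm),\qquad
-\ie\eps^3\e^{3\ie\theta}A^3\,(\cL_3h+3\nu_0g^{(3)}),\\
-\ie\eps^3\e^{\ie\theta}&\big[K^2A\,(\tfrac12\cL_1\ddot m+B\dot m)
+\ie\pa_TA\,\Lambda m+|A|^2A\,(\cL_1p+\nu_0g^{(1)})\big].
\end{align*}
By \eqref{E:taylor} and \eqref{E:ph} the first three vanish, and the last bracket
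equals $(\ie\pa_TA-\frac12\nu_2K^2A-\kappa|A|^2A)\Lambda m$. This is zero by
\eqref{E:NLS}.
\end{proof}

\section{Linear existence theory on long time intervals}\label{S:lin}

In this section $J=[0,\tau]$ is arbitrary, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$. Let $\tG^k$ be the space of
functions with $\pa^\alpha u\in L^\infty(J,L^2)$ for $|\alpha|\le k$, with norm
$\operatorname{ess\,sup}_t|u(t)|_k$. For $k\ge1$ we have $\tG^k\subset\cG^{k-1}$ and
\begin{equation}\label{E:ftc}
|u(t)|_{k-1}\le|u(0)|_{k-1}+\int_0^t|u(s)|_k\dd s .
\end{equation}
Coefficients are taken from
\[
\cM^j=\cW^{j,\infty}(\R^2\times J)+\tG^j,\qquad j\in\{2,3\},
\]
with the usual norm of a sum of Banach spaces. First derivatives map $\cM^3$ into
$\cM^2\subset L^\infty$. In particular, elements of $\cM^3$ are Lipschitz on
$\R^2_\pm\times J$.

\begin{lemma}[Products]\label{L:prod}
Let $j\in\{2,3\}$, $0\le k\le j$, $a,b\in\cM^j$ and $u\in\tG^k$. With $C$ independent
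of $\tau$,
\[
|(au)(t)|_k\le C\|a\|_{\cM^j}|u(t)|_k\quad\text{for a.e. }t,\qquad
\|ab\|_{\cM^j}\le C\|a\|_{\cM^j}\|b\|_{\cM^j}.
\]
If $a\in\cM^3$, $k\le2$ and $u\in\cG^k$, then $au\in\cG^k$.
\end{lemma}

\begin{proof}
The first bound is clear for $a\in\cW^{j,\infty}$. For $a\in\tG^j$, Leibniz' rule
produces products of a function in $\cH^r$ and one in $\cH^s$ with $r+s\ge2$. These
are estimated in $L^2$ by $\cH^2\subset L^\infty$ or $\cH^1\subset L^4$. The second
bound follows from the first. If $a\in\cM^3$ and $|\beta|\le2$, then $\pa^\beta a$ is
continuous in $t$ with values in $L^\infty+\cH^{2-|\beta|}$, so the same estimate
gives the last claim.
\end{proof}

We study the problem
\begin{equation}\label{E:lin}
S\,\pa_tu+\cC u=f,\qquad u(0)=u^{(0)},\qquad S=\Lambda+M,
\end{equation}
for a real symmetric matrix $M\in\cM^3$ such that
\begin{equation}\label{E:small}
\|M\|_{\cM^3}\le\sigma,\qquad 0<\sigma\le\sigma_0,\qquad \sigma\tau\le\Theta .
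\end{equation}
Here $\Theta>0$ is given. The small number $\sigma_0$ and the constants $C$ in all
numbered estimates depend only on $\Theta$, $\epsilon_1$ and $\mu_0$. For small
$\sigma_0$ the matrix $S$ is uniformly positive definite. By a Neumann series,
$S^{-1}$ and $(1+M_{11}/\epsilon_1)^{-1}$ have norm at most $C$ in $\cM^3$.

\subsection{Solutions in $L^2$}

We realize $\cC$ on the domain $D(\cC)$ of all $u\in L^2$ for which $\cC u$, taken in
distributions on the \emph{whole} plane, lies in $L^2$. Since $\cC$ has constant
symmetric coefficients, the Fourier transform shows that it is skew-adjoint. A
function in $\cH^1$ belongs to $D(\cC)$ exactly when it satisfies \eqref{E:ifc}, and
then the two meanings of $\cC u$ agree.

\begin{definition}
A \emph{strong solution} of \eqref{E:lin} is a Lipschitz map $u:J\to L^2$ with
$u(0)=u^{(0)}$ such that $u(t)\in D(\cC)$ and the equation holds for a.e.\ $t$. A
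\emph{solution} is a limit in $C(J,L^2)$ of strong solutions whose data converge to
$(u^{(0)},f)$ in $L^2\times L^1(J,L^2)$.
\end{definition}

\begin{lemma}\label{L:L2}
For $u^{(0)}\in L^2$ and $f\in L^1(J,L^2)$ there is a unique solution, and
\begin{equation}\label{E:energy}
\|u(t)\|\le C\Big(\|u^{(0)}\|+\int_0^t\|f(s)\|\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Strong solutions satisfy
$\frac{\mathrm d}{\mathrm dt}\langle Su,u\rangle
=2\langle f,u\rangle+\langle(\pa_tM)u,u\rangle$. Since $|\pa_tM|\le C\sigma$ and
$\sigma\tau\le\Theta$, Gronwall's lemma gives \eqref{E:energy}. The estimate passes to
limits and implies uniqueness. By density, it remains to find a strong solution for
$u^{(0)}\in D(\cC)$ and $f\in C^1(J,L^2)$.

Let $\cC_n$ be $\cC$ composed with the Fourier projection onto $|\xi|\le n$. This
operator is bounded and skew-adjoint. The linear ODE $S\pa_tu_n+\cC_nu_n=f$,
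$u_n(0)=u^{(0)}$, has a solution in $C^1(J,L^2)$. Its derivative $v_n$ is Lipschitz
and satisfies
\[
S\pa_tv_n+\cC_nv_n=\pa_tf-(\pa_tM)v_n,\qquad
\|v_n(0)\|\le C\big(\|f(0)\|+\|\cC u^{(0)}\|\big).
\]
The proof of \eqref{E:energy} applies with $\cC_n$ in place of $\cC$ and bounds $v_n$
in $L^\infty(J,L^2)$, uniformly in $n$. Let $v$ be a weak-$*$ limit point. Then
$u=u^{(0)}+\int_0^tv$ is Lipschitz and satisfies \eqref{E:lin} in distributions on
$\R^2\times(0,\tau)$. So $\cC u=f-Sv\in L^\infty(J,L^2)$, and $u$ is a strong solution.
\end{proof}

\subsection{Higher regularity}

Let $k\in\{0,1,2,3\}$, $u^{(0)}\in\cH^k$ and $f\in\tG^k$. For $k\ge1$, respectively
$k\ge2$, define $u^{(1)}\in\cH^{k-1}$ and $u^{(2)}\in\cH^{k-2}$ by
\begin{equation}\label{E:linjets}
S(0)u^{(1)}=f(0)-\cC u^{(0)},\qquad
S(0)u^{(2)}=\pa_tf(0)-\pa_tM(0)\,u^{(1)}-\cC u^{(1)} .
\end{equation}
The data $(u^{(0)},f)$ are \emph{compatible of order $k$} if $u^{(j)}$ satisfies
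\eqref{E:ifc} for $0\le j<k$. With the convention $|\cdot|_{-1}=0$, we measure them
by the nondecreasing function
\[
F_k(t)=\|u^{(0)}\|_{\cH^k}+|f(0)|_{k-1}+\int_0^t|f(s)|_k\dd s .
\]

\begin{theorem}[Linear Existence Theorem]\label{T:lin}
Assume \eqref{E:small}, and let the data be compatible of order
$k\in\{0,1,2,3\}$. Then the solution of \eqref{E:lin} belongs to $\cG^k$ and
\begin{equation}\label{E:linest}
|u(t)|_k\le CF_k(t),\qquad t\in J .
\end{equation}
For $k\ge1$ it is a strong solution and thus satisfies \eqref{E:ifc}.
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{L:L2}. Let $k\ge1$ and assume the theorem for $k-1$. We
call a function $z$ \emph{controlled} if $z\in\cG^{k-1}$ and
$|z(t)|_{k-1}\le CF_k(t)$ on $J$. The solution $u$ is controlled by the induction
hypothesis, and $f$ is controlled by \eqref{E:ftc}. As $k-1\le2$,
Lemma~\ref{L:prod} applies at level $k-1$ to $M$ and to its first derivatives.

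\medskip\noindent\emph{Step I: The time derivative.}
Let $\tilde v\in\cG^{k-1}$ with $\tilde v(0)=u^{(1)}$. The constant function $u^{(1)}$
is an example. Consider
\begin{equation}\label{E:v}
S\pa_tv+\cC v=\pa_tf-(\pa_tM)\tilde v,\qquad v(0)=u^{(1)} .
\end{equation}
The right-hand side lies in $\tG^{k-1}$. For $k\ge2$, the first formula in
\eqref{E:linjets} applied to these data returns $u^{(2)}$. So they are compatible of
order $k-1$, and there is a solution $v\in\cG^{k-1}$. Since
$\|u^{(1)}\|_{\cH^{k-1}}\le CF_k(0)$, it satisfies
\begin{equation}\label{E:volt}
|v(t)|_{k-1}\le CF_k(t)
+C_*\sigma\Big(|\tilde v(0)|_{k-1}+\int_0^t|\tilde v(s)|_{k-1}\dd s\Big).
\end{equation}
By linearity, the same bound without the term $CF_k(t)$ holds for differences. We
decrease $\sigma_0$ so that $C_*\sigma_0\le\frac14$. Then $\tilde v\mapsto v$ has
Lipschitz constant $\frac12$ for the norm $\sup_t\e^{-4C_*\sigma t}|v(t)|_{k-1}$. Let
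$v$ be its fixed point. Using \eqref{E:volt} first at $t=0$ and then with Gronwall's
lemma, we see that $v$ is controlled.

For $\tilde v=v$, equation \eqref{E:v} reads $\pa_t(Sv)+\cC v=\pa_tf$. Integrate the
corresponding identity for approximating strong solutions and pass to the limit. Since
$\cC$ is closed, this gives
\[
S(t)v(t)+\cC\int_0^tv(s)\dd s=f(t)-f(0)+S(0)u^{(1)}=f(t)-\cC u^{(0)} .
\]
As $u^{(0)}\in D(\cC)$, the function $u^{(0)}+\int_0^tv$ is a strong solution of
\eqref{E:lin}. It equals $u$ by uniqueness. Thus $\pa_tu=v$ is controlled.

\medskip\noindent\emph{Step II: The tangential derivative.}
Let $\delta_\eta$ be the difference quotient in $x_2$ with step $\eta$. Then
$\delta_\eta u$ is a strong solution with initial value $\delta_\eta u^{(0)}$ and
right-hand side $\delta_\eta f-(\delta_\eta M)\,v(x_1,x_2+\eta,t)$. By dominated
convergence, these data converge in $L^2\times L^1(J,L^2)$ as $\eta\to0$. Hence
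\eqref{E:energy} shows that $\pa_2u$ exists and is the solution with the data
\[
\big(\pa_2u^{(0)},\ \pa_2f-(\pa_2M)v\big)\in\cH^{k-1}\times\tG^{k-1}.
\]
For $k\ge2$, the first formula in \eqref{E:linjets} applied to these data returns
$\pa_2u^{(1)}$. Since $\pa_2$ preserves \eqref{E:ifc}, they are compatible of order
$k-1$. Their size is at most $C(1+\sigma+\sigma t)F_k(t)\le CF_k(t)$. By the induction
hypothesis, $\pa_2u$ is controlled.

\medskip\noindent\emph{Step III: The normal derivative.}
We now work on each half-plane. The last two rows of \eqref{E:lin} are
\[
\pa_1u_3=(f-Sv)_2,\qquad \pa_1u_2=\pa_2u_1+(f-Sv)_3,
\]
so these functions are controlled. To reach $\pa_1u_1$, put $y=\dv(\Lambda u)$ and
\[
z_{11}=-\epsilon_1'u_1/\epsilon_1-\pa_2u_2,\qquad
z_{ij}=\pa_iu_j\quad\text{for }(i,j)\neq(1,1),
\]
where $i\in\{1,2\}$ and $j\in\{1,2,3\}$. All $z_{ij}$ are controlled, and
$\pa_1u_1=y/\epsilon_1+z_{11}$. Because $\dv\cC u=0$, the divergence of \eqref{E:lin}
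is
\[
(1+M_{11}/\epsilon_1)\,\pa_ty+\sum_{i,j}M_{ij}\pa_tz_{ij}
=\dv f-\sum_{i,j}(\pa_iM_{ij})v_j .
\]
We multiply by $a=(1+M_{11}/\epsilon_1)^{-1}$ and set $b_{ij}=aM_{ij}$. This yields
\begin{equation}\label{E:key}
\pa_t\Big(y+\sum_{i,j}b_{ij}z_{ij}\Big)
=a\dv f+\sum_{i,j}\big((\pa_tb_{ij})z_{ij}-a(\pa_iM_{ij})v_j\big).
\end{equation}
These computations are valid in $H^{-1}(\R^2_\pm\times(0,\tau))$, since
$u\in C^1(J,L^2)$, $z_{ij}\in C(J,L^2)$, and all factors multiplying a distribution
are Lipschitz.

The right-hand side of \eqref{E:key} contains neither $y$ nor $\pa_1u_1$. Moreover,
$\|b_{ij}\|_{\cM^3}\le C\sigma$ and $\|a\pa_iM_{ij}\|_{\cM^2}\le C\sigma$. So it lies
in $L^\infty(J,\cH^{k-1})$, with norm at most $C|f(t)|_k+C\sigma F_k(t)$ at time $t$.
The products $b_{ij}z_{ij}$ are controlled, and
$\|y(0)\|_{\cH^{k-1}}\le CF_k(0)$. Integrating \eqref{E:key}, we obtain
$y\in C(J,\cH^{k-1})$ and
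\[
\|y(t)\|_{\cH^{k-1}}\le C(1+\sigma t)F_k(t)\le CF_k(t).
\]
The same then holds for $\pa_1u_1=y/\epsilon_1+z_{11}$.

Every derivative of $u$ of order $k$ is either a derivative of $\pa_tu$ or $\pa_2u$ of
order $k-1$, or it is $\pa_1^ku$. Hence $u\in\cG^k$, and \eqref{E:linest} holds.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Let $J=[0,T_0\eps^{-2}]$ and $R^{(0)}=U^{(0)}-\Uext(0)$. Lemma~\ref{L:res} gives
$\|R^{(0)}\|_{\cH^3}\le C\eps^{3/2}$. In this section constants may depend on $c$ and
on the other data of the theorem, but not on $\eps$ or on the number $\gamma$ chosen
in Step~II.

\medskip\noindent\emph{Step I: Freezing the coefficients.}
For $R\in\tG^3$ with $|R(t)|_3\le\eps$ a.e., put
\[
M_R=N'(\Uext+R),\qquad f_R=-\Res-\big(M_R-N'(\Uext)\big)\pa_t\Uext ,
\]
so that
\begin{equation}\label{E:ext}
(\Lambda+M_R)\pa_t\Uext+\cC\Uext=-f_R .
\end{equation}
We consider the linear problem
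\begin{equation}\label{E:frozen}
(\Lambda+M_R)\pa_tu+\cC u=f_R,\qquad u(0)=R^{(0)} .
\end{equation}
It says that $U=\Uext+u$ solves $(\Lambda+M_R)\pa_tU+\cC U=0$ with $U(0)=U^{(0)}$. We
therefore look for $R$ such that $u=R$.

The matrix $N'$ is quadratic and $\|\Uext+R\|_{\cM^3}\le C\eps$. So, for two such
functions $R$ and $\hat R$, the entries of $M_R-M_{\hat R}$ are linear combinations of
the components of $R-\hat R$ with coefficients of norm at most $C\eps$ in $\cM^3$. We
use this with $\hat R=0$. Lemmas~\ref{L:res} and~\ref{L:prod} give
\begin{equation}\label{E:bounds}
\|M_R\|_{\cM^3}\le C_0\eps^2,\qquad
|f_R(t)|_3\le C\eps^{7/2}+C\eps^2|R(t)|_3,\qquad |f_R(0)|_2\le C\eps^3 .
\end{equation}
The last bound follows from the second one by continuity of $|f_R|_2$. For small
$\eps$, condition \eqref{E:small} holds with $\sigma=C_0\eps^2$ and
$\Theta=C_0T_0$. Thus the constant in Theorem~\ref{T:lin} is independent of $\eps$.

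\medskip\noindent\emph{Step II: The fixed point space.}
Let $R^{(1)}=U^{(1)}-\pa_t\Uext(0)$. Take for $R$ the constant function $R^{(0)}$.
Then \eqref{E:jets} and \eqref{E:ext} give $S_0R^{(1)}=f_R(0)-\cC R^{(0)}$, whence
$\|R^{(1)}\|_{\cH^2}\le C\eps^{3/2}$. For $\gamma\ge1$ define
\[
\cK=\big\{R\in\tG^3:\ R(0)=R^{(0)},\ \ \pa_tR(0)=R^{(1)},\ \
|R(t)|_3\le\gamma\eps^{3/2}\e^{\gamma\eps^2t}\text{ a.e.}\big\}.
\]
Let $r_\pm\in H^2(\R^2)$ be Sobolev extensions of $R^{(1)}|_{\R^2_\pm}$, and let
$\Omega=(1-\Delta)^{1/2}$. The function which equals
$R^{(0)}+\Omega^{-1}\sin(t\Omega)r_\pm$ on $\R^2_\pm$ has the required initial values,
and its $\cG^3$ norm is at most $C_1\eps^{3/2}$. We fix $\gamma\ge\max\{1,C_1,C_2\}$,
with $C_2$ from \eqref{E:inv} below, and then take $\eps_0$ so small that
$\gamma\e^{\gamma T_0}\eps_0^{1/2}\le1$. Then $\cK\neq\emptyset$, and Step~I applies to
all $R\in\cK$.

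The set $\cK$ is closed in $C(J,L^2)$. Indeed, along a convergent sequence the
derivatives up to order three converge weak-$*$ in $L^\infty(J,L^2)$, which preserves
the bound. The first time derivatives converge in $C(J,L^2)$ by interpolation, since
the second ones are bounded. This preserves the initial values.

\medskip\noindent\emph{Step III: Invariance.}
Let $R\in\cK$. Then $M_R(0)=N'(U^{(0)})$ and $\pa_tM_R(0)=N''(U^{(0)})U^{(1)}$. Hence
for the data $(U^{(0)},0)$ the formulas \eqref{E:linjets} reduce to \eqref{E:jets}. For
the data $(\Uext(0),-f_R)$ they return $\pa_t\Uext(0)$ and $\pa_t^2\Uext(0)$, by
\eqref{E:ext}. Subtracting, we find for \eqref{E:frozen}
\[
u^{(j)}=U^{(j)}-\pa_t^j\Uext(0),\qquad j=0,1,2 .
\]
These functions satisfy \eqref{E:ifc}, so the data are compatible of order $3$.
Theorem~\ref{T:lin} provides a strong solution $\Phi(R):=u\in\cG^3$, and
$\pa_tu(0)=u^{(1)}=R^{(1)}$. By \eqref{E:linest}, \eqref{E:bounds} and
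$t\le T_0\eps^{-2}$,
\begin{equation}\label{E:inv}
|\Phi(R)(t)|_3\le C_2\Big(\eps^{3/2}+\eps^2\int_0^t|R(s)|_3\dd s\Big)
\le C_2\eps^{3/2}\e^{\gamma\eps^2t}.
\end{equation}
Since $C_2\le\gamma$, the map $\Phi$ sends $\cK$ into $\cK\cap\cG^3$.

\medskip\noindent\emph{Step IV: Contraction and conclusion.}
For $R,\hat R\in\cK$, the difference $d=\Phi(R)-\Phi(\hat R)$ is a strong solution of
\[
(\Lambda+M_R)\pa_td+\cC d=(M_{\hat R}-M_R)\,\pa_t\big(\Uext+\Phi(\hat R)\big),\qquad
d(0)=0 .
\]
The last factor is bounded by $C\eps$ in $L^\infty$, because $\Phi(\hat R)\in\cK$. So
\eqref{E:energy} gives
\[
\|d(t)\|\le C_3\eps^2\int_0^t\|R(s)-\hat R(s)\|\dd s .
\]
Thus $\Phi$ has Lipschitz constant $\frac12$ for the complete metric
$\sup_t\e^{-2C_3\eps^2t}\|R(t)-\hat R(t)\|$ on $\cK$. Its fixed point $R=\Phi(R)$ lies
in $\cG^3$ and satisfies \eqref{E:ifc}. Therefore $U=\Uext+R\in\cG^3$ solves
\eqref{E:max}, \eqref{E:ifc} on $J$, and by Lemma~\ref{L:res}
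\[
\|U-\Uans\|_{\cG^3}\le\|R\|_{\cG^3}+\|\Uext-\Uans\|_{\cG^3}
\le\big(\gamma\e^{\gamma T_0}+C\big)\eps^{3/2}.
\]
Finally, the first two rows of \eqref{E:max} are $\pa_t\cD_1(U)=\pa_2U_3$ and
$\pa_t\cD_2(U)=-\pa_1U_3$. They imply $\pa_t\dv\cD(U)=0$ on $\R^2_\pm$ and
$\pa_t\jump{\cD_1(U)}=\pa_2\jump{U_3}=0$ on $\Gamma$. \qed

\end{document}
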